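\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ot}{OT}

\title{The top exponent for order-type homogeneous point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point sequence in $\mathbb{R}^d$ is \emph{order-type homogeneous} if its $(d+1)$-tuples are all oriented alike. Write $\ot_d(n)$ for the least length that forces a sequence in general position to contain such a subsequence with $n$ terms. For $d\ge 2$ this function is known to be a tower $\twr_d(\Theta(n))$ of height $d$. We determine the constant in the top exponent in dimensions two and three, and improve both bounds in all higher dimensions.
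\begin{itemize}
\item We prove that $\ot_2(n)=4^{n+o(n)}$ and $\ot_3(n)=2^{2^{n+o(n)}}$.
\item For $d\ge 4$, we prove that $\twr_d(2n/d-o(n))\le \ot_d(n)\le \twr_d(n+o(n))$.
\end{itemize}
\end{abstract}

\section{Introduction}

Geometric Ramsey theory begins with two theorems of Erd\H os and Szekeres \cite{es}.

\begin{theorem}\label{es1}
Every sequence of $(n-1)^2+1$ distinct real numbers has a monotone subsequence of length $n$.
\end{theorem}

\begin{theorem}\label{es2}
Among any $\binom{2n-4}{n-2}+1$ points in general position in the plane, some $n$ lie on the graph of a convex function (a cup) or of a concave function (a cap). This fails for $\binom{2n-4}{n-2}$ points.
\end{theorem}

Both theorems produce a subsequence with constant orientation. The \emph{orientation} of points $p_0,\dots,p_d\in\mathbb{R}^d$ is
$$\chi(p_0,\dots,p_d)=\sgn\det(p_1-p_0,\;p_2-p_1,\;\dots,\;p_d-p_{d-1}).$$
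A sequence is in \emph{general position} if no hyperplane contains $d+1$ of its points and no two points agree in a coordinate. It is \emph{order-type homogeneous}, or just \emph{homogeneous}, if $\chi$ is constant on its subsequences of length $d+1$. Eli\'a\v{s} and Matou\v{s}ek \cite{em} introduced the notation $\ot_d(n)$ for the least $N$ for which $N$ points in general position in $\mathbb{R}^d$, listed in any order, always contain a homogeneous subsequence of length $n$.

Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Improving a bound of Conlon et al.\ \cite{cfpss}, Suk \cite{suk} proved that $\ot_d(n)\le\twr_d(O(n))$ for fixed $d\ge2$. His induction starts from the estimate $\ot_2(n)\le 16^n$ given by Theorems \ref{es1} and \ref{es2}, and yields the top exponent $(4+o(1))n$. In the other direction, Theorem \ref{es2} shows that $\ot_2(n)\ge 4^{n-o(n)}$, and Eli\'a\v{s} and Matou\v{s}ek \cite{em} proved that $\ot_3(n)\ge\twr_3(n/2-O(1))$. B\'ar\'any, Matou\v{s}ek, and P\'or \cite{bmp}, using a construction of Eli\'a\v{s} et al.\ \cite{emrs}, showed that $\ot_d(n)\ge\twr_d(\Omega(n))$ for every $d$. Their argument gives the constant $e^{-O(d^2)}$ in front of $n$.

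Thus the height of the tower is known, and what remains is the constant at the top. Our main result lowers it from $4$ to $1$.

\begin{theorem}\label{main}
For fixed $d\ge3$, we have $\ot_d(n)\le\twr_d\big(n+O(n^{3/4})\big)$.
\end{theorem}

We also obtain a sharp bound in the plane, and new lower bounds.

\begin{theorem}\label{plane}
We have $\ot_2(n)\le 4^{n+O(n^{3/4})}$.
\end{theorem}

\begin{theorem}\label{lower}
For $k\ge1$, we have $\ot_3(2k+3)>2^{\binom{2k}{k}}$. For fixed $d\ge4$, we have
$$\ot_d(n)\ge\twr_d\big(2n/d-O(\sqrt{n\log n})\big).$$
\end{theorem}

In particular, the constant in Theorem \ref{main} is best possible for $d=3$.

\begin{corollary}
We have $\ot_2(n)=4^{n+o(n)}$ and $\ot_3(n)=2^{2^{n+o(n)}}$.
\end{corollary}

Since the constant in the plane is $2$, Theorem \ref{main} cannot be reached by running Suk's recursion from the plane, and we work in $\mathbb{R}^3$ directly. The plan of joining two convex pieces taken from different clusters comes from Suk's bound $2^{n+o(n)}$ for convex polygons in unordered planar sets \cite{suk2}. We treat the plane first, as the same tools are used in space.

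\section{Proof of Theorem \ref{plane}}

Logarithms are to base $2$, and $p<q$ means that $p$ precedes $q$. In this section and the next, $n$ is large and $K=\lceil n^{1/4}\rceil$. A small perturbation changes no orientation, so we assume that the coordinates of the given points are algebraically independent.

We will label points by lattice paths. This is a form of the down-set labelling of Moshkovitz and Shapira \cite{ms}, and the same form is used by Shao \cite{shao}. A \emph{profile} is a function $F=(u,v):\mathbb{R}\to\mathbb{Z}^2$ given by
$$u(\sigma)=|U\cap(-\infty,\sigma]|,\qquad v(\sigma)=|V\cap[\sigma,\infty)|,$$
where $U,V\subset\mathbb{R}$ are finite. Its \emph{jumps} are the elements of $U\cup V$, and its \emph{length} is $|U|+|V|$. As $\sigma$ increases through an interval, $F(\sigma)$ runs along a lattice path with steps $(1,0)$ and $(0,-1)$, called the \emph{trace} of $F$ on that interval. We say that $F$ \emph{beats} $G$ at $\sigma$ if $F(\sigma)\ge G(\sigma)+(1,1)$ coordinatewise.

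\begin{lemma}\label{beat}
Suppose that $F$ beats $G$ at $\sigma$.
\begin{enumerate}
\item[(a)] $F(\sigma)$ is not a value of $G$.
\item[(b)] If $F(\tau)=G(\tau')$, then $\sigma>\max(\tau,\tau')$ or $\sigma<\min(\tau,\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
No value of a profile exceeds another in both coordinates, which gives (a). If $\sigma\ge\tau'$, then the first coordinate of $F(\sigma)$ exceeds that of $G(\tau')=F(\tau)$, so $\sigma>\tau$. Likewise, by the second coordinate, $\sigma\le\tau'$ implies $\sigma<\tau$. These two implications give (b).
\end{proof}

The \emph{direction} of a pair $(x,y)$ of planar points is the sign of the first coordinate of $y-x$. For $s=\pm$, an \emph{$s$-chain} is a sequence whose consecutive pairs have direction $s$ and strictly monotone slopes. Its triples are all positive if the slopes increase, and all negative if they decrease.

Let $X$ be a sequence and $y$ a further point. Consider the $s$-chains formed by a subsequence of $X$ followed by $y$. Let $u(\sigma)$ be the largest number of segments in such a chain whose slopes increase and are at most $\sigma$. Define $v(\sigma)$ in the same way with slopes that decrease and are at least $\sigma$. Deleting the next-to-last point of a chain shows that $u$ and $v$ change by at most $1$ at a time. Hence $(u,v)$ is a profile, the \emph{$s$-profile of $y$ over $X$}. Appending $y$ to chains that end at $x$ gives the following.
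\begin{itemize}
\item[$(*)$] If $x\in X$ and $(x,y)$ has direction $s$ and slope $\sigma$, then the $s$-profile of $y$ over $X$ beats, at $\sigma$, the $s$-profile of $x$ over its predecessors in $X$.
\end{itemize}

Suppose that a point carries a list of at most four profiles, each of length at most $2n$. List all their jumps in increasing order without repetition, and call every $\lceil 8n/K\rceil$-th one a \emph{cut}. There are at most $K$ cuts. They divide the rest of $\mathbb{R}$ into open intervals, the \emph{gaps}. The \emph{coarse label} of the point is the list of values of its profiles at its cuts. Its \emph{$j$-th fine label} is the list of their traces on the $j$-th gap. There are $n^{O(K)}$ coarse labels and $2^{O(n/K)}$ fine labels.

A sequence of such points is \emph{coherent} if all have the same coarse label and, whenever $x<y$, some profile of $y$ beats the corresponding profile of $x$ at the slope of $xy$. By Lemma \ref{beat}(b), this slope then lies in the $j$-th gap of $x$ and in the $j$-th gap of $y$, for the same $j$. We call $j$ the \emph{index} of the pair. By Lemma \ref{beat}(a),
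\begin{equation}\label{fine}
\text{two points forming a pair of index $j$ have different $j$-th fine labels.}
\end{equation}
The \emph{color} of the pair is $(s,j)$, where $s$ is its direction. There are at most $2K+2$ colors.

Write $x\prec_0y$ if $x$ lies to the left of $y$. For $i\ge1$, write $x\prec_i y$ if $y$ lies above the line through $x$ whose slope is the $i$-th cut of $x$. These comparisons determine the color of a pair $x<y$.

\begin{lemma}\label{orders}
On a coherent sequence, each $\prec_i$ is a linear order.
\end{lemma}

\begin{proof}
Let $i\ge1$. The slope of a pair is either \emph{high}, that is, larger than the $i$-th cuts of both points, or \emph{low}, that is, smaller than both. Hence exactly one of $x\prec_iy$ and $y\prec_ix$ holds. Suppose that $x,y,z$, listed from left to right, form a cycle. Then $xy$ and $yz$ are high and $xz$ is low, or the reverse. Comparing with the cuts of $x$ and $z$, we see that the slope of $xz$ is smaller than both other slopes or larger than both. But it lies between them.
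\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $P$ be a planar sequence with no homogeneous subsequence of length $n$. We may assume that $|P|\ge4^n$. Give each point its two profiles over its predecessors. By $(*)$, the points with the most common coarse label form a coherent sequence $Q_0$.

Given $Q_{i-1}$, split it into its first and second halves. For each order in Lemma \ref{orders} in turn, compare the medians of the two parts, and keep at least half of each so that they become separated in that order. We obtain sets $A_i<Q_i$, each of size at least $2^{-K-3}|Q_{i-1}|$, such that all pairs between them have one color. After $O(K^2)$ steps some color $(s,j)$ has occurred $K+2$ times. In each of the corresponding sets $A_i$, keep the points with the most common $j$-th fine label. This gives sets $B_0<\dots<B_{K+1}$ with
\begin{equation}\label{size}
\log|B_i|\ge\log|P|-O(K\log n+K^3+n/K).
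\end{equation}
Pairs from different sets have color $(s,j)$, and by (\ref{fine}) no pair inside a set has index $j$.

Let $1\le i\le K$ and let $x<x'$ be in $B_i$. Take $w$ from an earlier set and $y$ from a later one. The vectors $x-w$ and $y-x$ lie in the convex cone of vectors with direction $s$ and slope in the $j$-th gap of $x$. No vector of this cone is parallel to $xx'$, so the line $xx'$ separates $w$ from $y$. Therefore
$$\kappa(x,x'):=\chi(w,x,x')=-\chi(x,x',y)$$
depends on neither $w$ nor $y$. For $c=\pm$, let $a_i^c$ be the largest length of a subsequence of $B_i$ on which $\chi=c$ and $\kappa=-c$. Define $b_i^c$ in the same way with $\chi=\kappa=c$. A sequence of the first kind in $B_i$, followed by one of the second kind in $B_{i+1}$, is homogeneous. Hence $a_i^c+b_{i+1}^c<n$ for $i<K$.

Move $w$ to the origin and apply $(x_1,x_2)\mapsto(x_2/x_1,1/x_1)$ to $B_i$. As $x_1$ has constant sign on $B_i$, this multiplies all orientations by one sign, and it turns $\kappa$ into the direction. Compute profiles afresh within the image. By $(*)$ and Lemma \ref{beat}(a), a point is determined by the traces of its two profiles on $\mathbb{R}$. Counting lattice paths gives
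$$\log|B_i|\le a_i^++a_i^-+b_i^++b_i^-.$$
The sum of the right side over $1\le i\le K$ is at most $2nK+2n$. Together with (\ref{size}), this shows that $\log|P|\le 2n+O(n^{3/4})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main work is in dimension three. Write $\|X\|=\log\log|X|$.

Consider a sequence in $\mathbb{R}^3$ with increasing first coordinates. An \emph{edge} is a pair of its points. For an edge $pq$, define $\delta(pq)\in\mathbb{R}^2$ by requiring $q-p$ to be parallel to $(1,\delta(pq))$. If $p<q<r$, then $\delta(pr)$ lies in the interior of the segment from $\delta(pq)$ to $\delta(qr)$. The \emph{direction} and \emph{slope} of the triple are those of this segment. The direction equals the orientation of the projection of the triple to the first two coordinates. For $p<q<r<t$ we have
\begin{equation}\label{delta}
\chi(p,q,r,t)=\chi\big(\delta(pq),\delta(qr),\delta(rt)\big)=\chi\big(\delta(pr),\delta(qr),\delta(rt)\big).
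\end{equation}

Our first lemma replaces the count of lattice paths at the end of the planar proof. Its factor $\frac12$ is the reason that the constant drops from $2$ to $1$.

\begin{lemma}\label{four}
Let $z$, followed by $A$, be a sequence in $\mathbb{R}^3$ with increasing first coordinates and no homogeneous subsequence of length $n$. For signs $s,c$, let $n_{s,c}$ be the largest length of a subsequence of $A$ in which $\chi(z,p,q,r)=s$ for all $p<q<r$ and all quadruples have orientation $c$. Let $\ell$ be the sum of these four numbers. Then $\|A\|\le\ell/2+O(\log n)$.
\end{lemma}

\begin{proof}
Move $z$ to the origin and apply $(x_1,x_2,x_3)\mapsto(x_2/x_1,x_3/x_1,1/x_1)$ to $A$. By Theorem \ref{es1} and a reflection, we may pass to at least $\sqrt{|A|}$ points whose new first coordinates increase. Up to global signs, orientations of quadruples are unchanged and $\chi(z,p,q,r)$ has become the direction of $pqr$.

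Call $p_1<\dots<p_k$ an \emph{$s$-path} if $\delta(p_1p_2),\dots,\delta(p_{k-1}p_k)$ is an $s$-chain. Deleting an interior point of the path replaces two consecutive vertices of the chain by a point between them, so the result is a path of the same kind. Hence each of the four kinds of path (two directions, increasing or decreasing slopes) is counted by a different $n_{s,c}$.

For an edge $e$, consider the $s$-paths that \emph{begin} with $e$. Let $u_e^s(\sigma)$ be the largest number of consecutive triples in such a path whose slopes decrease and are at most $\sigma$. Define $v_e^s(\sigma)$ in the same way with slopes that increase and are at least $\sigma$. Deleting the third point of a path shows that $F_e^s=(u_e^s,v_e^s)$ is a profile. The lengths of $F_e^+$ and $F_e^-$ add up to at most $\ell$. If $p<q<r$ has direction $s$ and slope $\sigma$, then
\begin{equation}\label{edges}
F^s_{pq}\text{ beats }F^s_{qr}\text{ at }\sigma,\qquad\text{and}\qquad F^s_{pr}(\sigma)\ge F^s_{qr}(\sigma).
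\end{equation}
For the first statement, put $p$ in front of a path beginning with $qr$. For the second, then delete $q$.

Given a real number $\tau_e$, let the \emph{upper label} of $e$ consist of the traces of $F_e^+$ on $[\tau_e,\infty)$ and of $F_e^-$ on $(-\infty,\tau_e]$. Define the \emph{lower label} with the two half-lines exchanged. As $\tau_e$ runs through $\mathbb{R}$, the number of steps in the upper label moves from the length of $F_e^+$ to the length of $F_e^-$, changing by at most $1$ at a time. Fix $\tau_e$ so that each label has at most $\ell/2+1$ steps. There are then at most $L=n^{O(1)}2^{\ell/2}$ labels of each kind.

Let $Z_e^s=\{\sigma:F_e^s(\sigma)\ge F_e^s(\tau_e)\}$. The \emph{class} of $e$ records, for both $s$, the value $F_e^s(\tau_e)$ and the trace of $F^s_e$ on the interval $Z_e^s$. This trace is a vertical run followed by a horizontal run, so there are $n^{O(1)}$ classes.

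Fix a class and a point $q$. Let $e=pq$ and $f=qr$ be edges of this class, where $p<q<r$ has direction $s$ and slope $\sigma$. By (\ref{edges}) and Lemma \ref{beat}, we have $\sigma\notin Z_e^s$, and $\sigma-\tau_e$ and $\sigma-\tau_f$ have the same nonzero sign. Let $R(e)$ be the set of all such $f$ with $s(\sigma-\tau_e)>0$. By Lemma \ref{beat}(a), $e$ and $f$ have different upper labels if $f\in R(e)$, and different lower labels otherwise.

We claim that the sets $R(e)$ are nested. Let $e=pq$ and $e'=p'q$ be in the class, with $p<p'<q$. Reflecting the second or third coordinate, and negating all the numbers $\tau$, either preserves all the sets $R$ or complements them all. So we may assume that $pp'q$ has direction $+$ and slope $\sigma\ge\tau_{e'}$. Then $\delta(e)$ lies to the left of $\delta(e')$, on a line of slope $\sigma$. By (\ref{edges}),
$$u_e^+(\sigma)\ge u_{e'}^+(\sigma)\ge u_{e'}^+(\tau_{e'})=u_e^+(\tau_e),$$
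so every $\sigma'$ with $\sigma\le\sigma'\le\tau_e$ belongs to $Z_e^+$. Suppose that $f\in R(e')\setminus R(e)$. Let $\sigma_1$ and $\sigma_2$ be the slopes of $\delta(e)\delta(f)$ and $\delta(e')\delta(f)$. There are three horizontal positions for $\delta(f)$.
\begin{itemize}
\item It is to the left of $\delta(e)$. Then $\sigma_2<\tau_f<\sigma_1$ and $\sigma_2<\tau_{e'}\le\sigma$. But $\sigma_2$ lies between $\sigma_1$ and $\sigma$.
\item It is between $\delta(e)$ and $\delta(e')$. Then $\sigma_1<\tau_e$ and $\sigma_1\notin Z_e^+$, so $\sigma_1<\sigma$. Also $\sigma_2<\tau_{e'}\le\sigma$. But $\sigma$ lies between $\sigma_1$ and $\sigma_2$.
\item It is to the right of $\delta(e')$. Again $\sigma_1<\sigma$, and now $\sigma_1<\tau_f<\sigma_2$. But $\sigma_1$ lies between $\sigma$ and $\sigma_2$.
\end{itemize}
Each case is impossible, which proves the claim.

Call a pair of labels $(\alpha,\beta)$ \emph{blocked at $q$} if the class has edges $e,e'$ ending at $q$, possibly equal, such that $e$ has upper label $\alpha$, $e'$ has lower label $\beta$, and $R(e')\subseteq R(e)$. No edge $f$ of the class starting at $q$ has a blocked pair of labels, since we would have $f\in R(e')\setminus R(e)$. The set of blocked pairs is determined by which labels occur and by the relative order of at most $2L$ numbers: the largest $|R(e)|$ for each upper label, and the smallest for each lower label. So it has at most $(2L+1)^{2L}$ possible values.

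Finally, for any $p<q$, the pair of labels of $pq$ is blocked at $q$ but not at $p$, in the class of $pq$. Hence a point is determined by its blocked pairs in all classes, and $\sqrt{|A|}\le(2L+1)^{2Ln^{O(1)}}$. Since $\ell<4n$, the lemma follows.
\end{proof}

To join two sequences, we need a substitute for the sets $B_i$. A \emph{tree on} a sequence is a rooted binary tree whose leaves are its points, in order. Write $p\wedge q$ for the lowest common ancestor of distinct points $p,q$. The \emph{nodes of} a subset $X$ are the nodes $p\wedge q$ with $p,q\in X$, and they form a tree on $X$. The following facts are standard.

\begin{lemma}\label{trees}
Consider a tree of height at most $H$ on $X$.
\begin{enumerate}
\item[(a)] If the nodes are colored with $L$ colors, then some subset of size at least $|X|^{1/L}$ has all its nodes of one color.
\item[(b)] If $|X|>(H+1)^t$, then the tree on some subset is complete of height $t+1$.
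\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\omega_i$ be the largest size of a subset whose nodes all have color $i$. For the color of the root, $\omega_i$ is the sum of its values in the two subtrees. Induction gives $\prod_i\omega_i\ge|X|$. For (b), if there is no such subset, then one of the two subtrees has no such subset for height $t$. Induction gives $|X|\le H^t+H^{t-1}\le(H+1)^t$.
\end{proof}

We use Matou\v{s}ek's simplicial partition theorem \cite{mat} in the following form.

\begin{lemma}\label{part}
There is a constant $C$ with the following property. Every set $X$ of at least $8R$ points in general position in $\mathbb{R}^3$ has $R$ disjoint subsets of size at least $|X|/(4R)$, each in the interior of a convex polytope with at most $C$ vertices, such that every plane meets at most $CR^{2/3}$ of the polytopes.
\end{lemma}

Here the polytopes are taken inside the open simplices of \cite{mat}, so their vertices may be chosen generically.

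For a leaf $z$ and an ancestor $\mu$ of $z$, let $S(z,\mu)$ be the set of points $p$ with $z\wedge p=\mu$. The next lemma is proved by sampling from a partition with few crossings, an idea used by Bukh and Vasileuski \cite{bv} for the same-type lemma.

\begin{lemma}\label{rigid}
For large $N$, every sequence of $N$ points in $\mathbb{R}^3$ with increasing first coordinates has a subsequence $P$ with $\log|P|=\Omega(\log N/\log\log N)$, and a tree on $P$ of height at most $\log N$, with the following property. For every $z\in P$ and distinct ancestors $\mu_i$ of $z$, each of
$$\det(p_1-z,\;p_2-z,\;p_3-z)\qquad\text{and}\qquad\det\big(p_1-z,\;p_2-z,\;(0,0,1)\big)$$
has the same sign for all choices of $p_i\in S(z,\mu_i)$.
\end{lemma}

\begin{proof}
Let $R=\lceil\log N\rceil^{10}$ and $h=\lfloor\log N/\log(4R)\rfloor-1$. Apply Lemma \ref{part} recursively to depth $h$, so that each part above the last level has $R$ children. Fix a point in each part of the last level. Assign the whole sequence to the empty word. Having assigned a part to a binary word $w$, assign two independent uniformly random children of it to $w0$ and $w1$. A word of length $h$ now determines a point $z$ and, at each of the $h$ levels, a part containing $z$ and a \emph{sibling} part.

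Call the word \emph{bad} if, at some level, the polytopes of these two parts have intersecting projections to the first axis, or if one of the determinants vanishes for some points $p_i$ in the sibling polytopes of distinct levels.

Of two intersecting intervals, one contains the left endpoint of the other. So the first event has probability $O(R^{-1/3})$ at each level. For the second, condition on the parts containing $z$. The siblings remain independent and uniform. The determinants are affine in each $p_i$. Hence, if one vanishes, it also vanishes for a choice in which all $p_i$ but one are vertices. The remaining polytope then meets one of $O(1)$ planes determined by $z$ and the other polytopes. This has probability $O(R^{-1/3})$ for each pair or triple of levels.

Thus a word is bad with probability $O(h^3R^{-1/3})<1/2$, and in some outcome at least $2^{h-1}$ words are not bad. Let $P$ be the set of their points, with the tree given by the words. The two subtrees of each node are separated in the first coordinate, so this is a tree on $P$. The signs are constant because the polytopes are connected.
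\end{proof}

Now suppose that a sequence of $N$ points in $\mathbb{R}^3$ has no homogeneous subsequence of length $n$, and put $m=\log\log N$. Our goal is to show that $m\le n+O(n^{3/4})$, and for this we may assume that $n\le m\le2n$. By Theorem \ref{es1} and a reflection, we may pass to a subsequence with increasing first coordinates. Lemma \ref{rigid} then gives $P$ and its tree, with $\|P\|\ge m-O(\log n)$.

A \emph{view} from $z\in P$ is obtained by choosing a representative $p\in S(z,\mu)$ for each ancestor $\mu$ of $z$, and listing the planar points $x_\mu=\delta(zp)$ starting from the root. By Lemma \ref{rigid}, the orientation of any three of these points, and the direction of any two, do not depend on the representatives.

They do not depend on $z$ either, as long as $z$ lies below the lowest node $\nu$ involved. Indeed, if $z\wedge z'=\nu$, let $z$ and $z'$ represent $\nu$ for each other, and use the same representatives $p$ at higher nodes. Then $x_\nu$ is the same in both views. The vectors $p-z$ and $p-z'$ differ by a multiple of $(1,x_\nu)$ and have first coordinates of the same sign, so the signs in question agree. Two points on the same side of $\nu$ can be compared through a point on the other side.

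Split the proper ancestors of a node $\nu$ into two sequences, according to whether $\nu$ lies in their left or right subtree. In a view containing $x_\nu$, give $x_\nu$ its two profiles over each of these sequences. By the independence just proved, the representatives of a chain within one of the two sequences form a homogeneous subsequence of $P$. So the four profiles have length at most $2n$. Their jumps are slopes of segments $x_\mu x_\nu$, and the order of these slopes is determined by orientations and directions. Therefore the coarse and fine labels of $x_\nu$ depend only on $\nu$, and each cut is the slope of $x_\mu x_\nu$ for an ancestor $\mu$ that does not depend on the view.

By Lemma \ref{trees}(a), there is $Q_0\subseteq P$ with $\|Q_0\|\ge m-O(K\log n)$ whose nodes all have the same coarse label. We continue to compute labels and cuts in $P$. By $(*)$, the nodes of $Q_0$ in any view form a coherent sequence. So two nodes of $Q_0$, one above the other, have an index, a color, and comparisons $\prec_i$, none of which depends on the view. A triple in $Q_0$ has exactly two nodes, and we give it their index and color. If $p<q<r$ and $p\wedge q$ is above $q\wedge r$, then a view from $q$ shows that the direction in this color is the direction of the triple.

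\begin{lemma}\label{gaps}
For each edge $e$ of $Q_0$ there are disjoint open intervals $G_j(e)$ such that every triple of $Q_0$ that contains $e$ and has index $j$ has slope in $G_j(e)$.
\end{lemma}

\begin{proof}
Let $e=pq$ and $\nu=p\wedge q$. Fix representatives for the proper ancestors of $\nu$. Consider the views from $p$ or $q$ that use these representatives and have $x_\nu=\delta(e)$. Each cut of $x_\nu$ is the slope of a fixed triple containing $e$, so the gaps are the same in all these views. Call them $G_j(e)$.

Let $y$ be a third point of $Q_0$. If $y$ is below $\nu$, then it is a representative in one of these views, and the assertion is the definition of the index. Otherwise, make $y$ the representative of $\mu=p\wedge y$. This moves no cut, because $\mu$ is a node of $Q_0$ and so the slope of $x_\mu x_\nu$ is not a cut. The assertion follows in the same way.
\end{proof}

\begin{lemma}\label{clusters}
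Every $Q\subseteq Q_0$ with $\|Q\|\ge n/2$ contains \emph{clusters} $X_1<\dots<X_t$, lying in disjoint subtrees, such that
\begin{enumerate}
\item[(a)] $\log\log t$ and all the numbers $\|X_a\|$ are at least $\|Q\|-O(K)$;
\item[(b)] all triples with one point in a cluster and two points in a later cluster have the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{trees}(b), we may pass to a subset whose tree is complete of height $2h$, where $\log h\ge\|Q\|-O(\log n)$. Call the nodes in its top $h$ levels \emph{upper}. Below them hang $2^h$ \emph{blocks}, each with $2^h$ points.

Fix a block $B$ and an order $\prec_i$. The \emph{rank} of a node of $B$ is the number of upper ancestors of $B$ that precede it in this order. Given $B'\subseteq B$, take the least $\rho\ge0$ for which some subset of $B'$ of size at least $\sqrt{|B'|}$ has all its nodes of rank at most $\rho$. By Lemma \ref{trees}(a), another subset of size at least $\sqrt{|B'|}$ has all its nodes of rank at least $\rho$. By Lemma \ref{orders}, each upper ancestor follows all nodes of the first subset or precedes all nodes of the second.

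Do this for the orders one after another, each time inside every subset obtained so far. We get a list of at most $2^{K+1}$ subsets of $B$, each of size at least $2^{h/2^{K+1}}$. For every upper ancestor $\mu$, some listed subset has the property that all pairs formed by $\mu$ and one of its nodes have the same color. The \emph{record} of $(\mu,B)$ consists of the position of such a subset in the list, together with this color. There are at most $D=2^{O(K)}$ records.

We can select at least $(1+1/D)^h$ blocks so that, for each upper node $\mu$, all selected blocks in its right subtree have the same record with $\mu$. To see this, select inductively in both subtrees of the root, and on the right keep only the blocks with the most common record. Now regard the selected blocks as leaves, and color each of their nodes by its record. Lemma \ref{trees}(a) gives $t\ge(1+1/D)^{h/D}\ge2^{h/D^2}$ blocks whose nodes share one record. From each of these blocks take the subset named in the record. These are the required clusters.
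\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d=3$]
For $i=1,\dots,K(2K+2)+1$, apply Lemma \ref{clusters} to $Q_{i-1}$. Let $(s_i,j_i)$ be the resulting color, and let $z_i$ be a point of the first cluster. For every other cluster $X$ and each sign $c$, let $b^c(X)$ be the largest length of a subsequence of $X$ in which no triple has index $j_i$, every triple $p<q<r$ satisfies $\chi(z_i,p,q,r)=c$, and every quadruple has orientation $c$. Keep at least a $1/n^2$ fraction of these clusters so that $(b^+(X),b^-(X))$ takes a single value $(b_i^+,b_i^-)$. Let $A_i$ consist of the first points of the kept clusters, and let $Q_i$ be one of the kept clusters. Throughout the process,
$$\|A_i\|,\ \|Q_i\|\ \ge\ m-O(K^3)\ \ge\ n/2.$$

Put $b_i=b_i^++b_i^-$, so that $0\le b_i\le2n$. Some color $(s,j)$ occurs in at least $K+1$ steps. Hence there are steps $g<i$ of this color with $b_g-b_i\le2n/K$. By Lemma \ref{trees}(a), there is $A\subseteq A_i$ with $\|A\|\ge m-O(K^3+n/K)$ whose nodes have the same $j$-th fine label. By (\ref{fine}), no triple of $A$ has index $j$. Consider the four numbers of Lemma \ref{four} for $z=z_g$ and $A$. We claim that, for both signs $c$,
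\begin{equation}\label{glue}
n_{c,c}\le b_g^c\qquad\text{and}\qquad n_{-c,c}+b_i^c\le n.
\end{equation}
This gives $\ell\le2n+b_g-b_i\le2n+2n/K$, and Lemma \ref{four} then yields $m\le n+O(n^{3/4})$, as required.

The first inequality in (\ref{glue}) holds because $A\subseteq Q_g$. For the second, take a subsequence of $A$ attaining $n_{-c,c}$. Write it as $W$ followed by a last point $q$, and let $X$ be the cluster of step $i$ whose first point is $q$. Let $Y\subseteq X$ attain $b^c(X)=b_i^c$. It suffices to show that every quadruple of $W\cup Y$ has orientation $c$. This is given for quadruples within $W$ or within $Y$, and three cases remain.

For an edge $e$, let $\Gamma(e)$ be the convex cone of planar vectors with direction $s$ and slope in $G_j(e)$. By Lemma \ref{gaps}, no vector of $\Gamma(e)$ has the slope of a triple that contains $e$ and has index other than $j$.

\medskip\noindent\emph{One point in $W$.} Let $y<y'<y''$ be in $Y$, and put $e=yy'$. For each $p\in W\cup\{z_i\}$, the triple $pyy'$ has color $(s,j)$, so $\delta(e)-\delta(py)\in\Gamma(e)$. Thus all these points $\delta(py)$ lie on one side of the line through $\delta(e)$ and $\delta(y'y'')$. By (\ref{delta}), $\chi(p,y,y',y'')=\chi(z_i,y,y',y'')=c$.

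\medskip\noindent\emph{Two points in $W$.} Let $p<p'$ be in $W$, and let $y<y'$ be any two points of $X$. Put $e=p'y$. The triples $zp'y$ and $p'yy'$ have color $(s,j)$, by steps $g$ and $i$ respectively. So $\delta(e)-\delta(zp')$ and $\delta(yy')-\delta(e)$ both lie in $\Gamma(e)$. The triple $pp'y$ has the same nodes as $pp'q$, so its index is not $j$. Hence the line through $\delta(pp')$ and $\delta(e)$ separates $\delta(zp')$ from $\delta(yy')$, and (\ref{delta}) gives $\chi(p,p',y,y')=-\chi(z,p,p',y)$. Moreover, $z$, $p$, and $X$ lie in three different sets $S(p',\mu)$, so Lemma \ref{rigid} gives
\begin{equation}\label{same}
\chi(z,p,p',x)=\chi(z,p,p',q)=-c\qquad\text{for all }x\in X.
\end{equation}
Therefore $\chi(p,p',y,y')=c$.

\medskip\noindent\emph{Three points in $W$.} Let $p<p'<p''$ be in $W$, and let $y\in Y$. The case $y=q$ is given, so assume that $q<y$. Write $[x,x']=\chi(p',p'',x,x')$. By the choice of $W$ and (\ref{same}), we have $[z,p]=[z,q]=[z,y]=-c$. So $p,q,y$ lie in one open half-space bounded by the plane $zp'p''$. There the relation $[x,x']=c$ is the angular order around the line $p'p''$, and is transitive. We have $[p,q]=c$ by the choice of $W$, and $[q,y]=c$ by the previous case. Hence $\chi(p,p',p'',y)=[p,y]=c$.
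\end{proof}

For $d\ge4$ we use Suk's recursion \cite[Lemma 2.2]{suk}, which states that $\ot_d(n)\le2^{4d^2M\log M}$ for $M=\ot_{d-1}(n-1)$. If $M\le\twr_{d-1}(x)$ and $x$ is large, then this bound is at most $\twr_d(x+1)$. Induction on $d$ completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{lower}}

In dimension three we use a two-parameter version of the construction of Eli\'a\v{s} and Matou\v{s}ek \cite{em}.

\begin{proof}[Proof for $d=3$]
The orientation of four points $(t,t^2,y)$, listed by increasing $t$, is the sign of the third divided difference of the planar points $(t,y)$. This is the sign of the second divided difference of the last three points minus that of the first three.

Let $P$ and $Q$ be planar sets in which all these signs are nonzero. Form $P[Q]$ by replacing each $(t,y)\in P$ by the cluster
$$\{(t+\varepsilon t',\;y+T\varepsilon t'+\eta y'):(t',y')\in Q\},$$
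where we choose $T$ large, then $\varepsilon>0$ small, and then $\eta>0$ small. A quadruple in one cluster has the sign it has in $Q$, and a quadruple meeting four clusters has the sign it has in $P$.

Describe a tuple by the sizes of its nonempty intersections with the clusters, in order. The second divided difference of a triple is $-\Theta(T)$ for type $(2,1)$, is $+\Theta(T)$ for type $(1,2)$, and is bounded independently of $T$ otherwise. Hence quadruples of types $(2,1,1)$, $(1,1,2)$, $(2,2)$ are positive, and those of types $(1,2,1)$, $(3,1)$, $(1,3)$ are negative.

Let $h^+$ and $h^-$ denote the largest size of a subset with all quadruples positive and negative, respectively. A positive subset meeting several clusters has at most two points in the first and in the last of them, and one in each of the others. A negative subset with two points in some cluster has at most one point before that cluster and at most one after it. Therefore
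$$h^+(P[Q])\le\max\{h^+(P)+2,\;h^+(Q)\},\qquad h^-(P[Q])\le\max\{h^-(P),\;h^-(Q)+2\}.$$
Let $P_{i,0}$ and $P_{0,j}$ have two points, and put $P_{i,j}=P_{i-1,j}[P_{i,j-1}]$. By induction, $\log|P_{i,j}|=\binom{i+j}{i}$, $h^+(P_{i,j})\le2i+2$, and $h^-(P_{i,j})\le2j+2$. Lifting $P_{k,k}$ to $\mathbb{R}^3$ and perturbing it slightly proves the bound.
\end{proof}

In higher dimensions we use the stepping-up construction of \cite{emrs} and two further facts. The first is the theorem of B\'ar\'any, Matou\v{s}ek, and P\'or \cite[Theorem 1.2 and Lemma 2.1]{bmp}, applied to one coordinate projection after another.

\begin{lemma}\label{runs}
A generic homogeneous sequence in $\mathbb{R}^d$ can be divided into $O_d(1)$ runs of consecutive terms so that, for each $k\le d$, the projection of each run to the first $k$ coordinates is homogeneous.
\end{lemma}

The second is a discrete form of the classical fact that the dual of a convex curve is convex. It lets us bound the total length of the runs without paying a factor for their number. Zeros are ignored when sign changes are counted.

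\begin{lemma}\label{dual}
Let $v_1,\dots,v_t,w_1,\dots,w_d$ be the columns of a matrix with $d+1$ rows whose maximal minors are all positive or all negative. For every $\omega\in\mathbb{R}^{d+1}$, the sequence $\det(v_a,\dots,v_{a+d-1},\omega)$, where $1\le a\le t-d+1$, has at most $d$ sign changes.
\end{lemma}

\begin{proof}
Put
$$A_k(a)=\det(v_a,\dots,v_{a+k-1},w_{k+1},\dots,w_d,\omega),\qquad B_k(a)=\det(v_a,\dots,v_{a+k-1},w_k,\dots,w_d).$$
For $1\le k\le d$, the three-term Grassmann--Pl\"ucker relation gives
$$\frac{A_k(a+1)}{B_k(a+1)}-\frac{A_k(a)}{B_k(a)}=\pm A_{k-1}(a+1)\,\frac{\det(v_a,\dots,v_{a+k},w_{k+1},\dots,w_d)}{B_k(a)B_k(a+1)},$$
with a sign that does not depend on $a$. A sequence has at most one more sign change than its sequence of differences. Since $A_0$ is constant, $A_k$ has at most $k$ sign changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} for $d\ge4$]
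Let $b$ be even and let $m$ be a multiple of $b$. Let $W\subset\{0,1\}^m$ consist of the words with exactly $b/2$ ones in each of the $m/b$ consecutive blocks of length $b$. Then $\log|W|\ge m-(m/b)\log(b+1)$.

Let $Y_1=(1,\dots,m)$. Given $Y_j=(y_1,\dots,y_M)$ in $\mathbb{R}^j$, choose a sufficiently small $\varepsilon>0$ and let $Y_{j+1}$ consist of the points $\sum_i\alpha_i\varepsilon^i(1,y_i)\in\mathbb{R}^{j+1}$. Here $\alpha$ runs in lexicographic order through $W$ if $j=1$, and through $\{0,1\}^M$ otherwise. The first coordinates increase, and $|Y_d|=\twr_d(\log|W|)$.

Let $R$ be a strictly monotone sequence in $Y_{j+1}$. Its \emph{derived sequence} $R'$ in $Y_j$ has one term $y_i$ for each two consecutive terms of $R$, where $i$ is the first position in which their words differ. Consecutive terms of $R'$ are distinct, since the words are binary. The differences of consecutive terms of $R$ are $\pm\varepsilon^i((1,y_i)+o(1))$ as $\varepsilon\to0$, all with the same sign.

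For a sequence $R$ in $\mathbb{R}^j$, put $x_0=1$, and let $D_k(R,a)$ be the determinant of the values of $x_0,\dots,x_k$ on the $k+1$ consecutive terms starting at position $a$. For $\theta\in\{\frac32,\frac52,\dots,m-\frac12\}$, define $E_\theta(R,a)$ in the same way from the $j$ functions $x_0,\dots,x_{j-2},x_j-\theta x_{j-1}$ and $j$ consecutive terms. For $j=1$ this is just $x_1-\theta$. Subtracting consecutive columns gives
\begin{equation}\label{derive}
\sgn D_k(R,a)=\pm\sgn D_{k-1}(R',a),\qquad\sgn E_\theta(R,a)=\pm\sgn E_\theta(R',a),
\end{equation}
whenever the right sides are nonzero, with signs that do not depend on $a$. Perturb $Y_d$ to a generic sequence without changing the sign of any nonzero determinant of these forms. Derived sequences are still defined by the words.

Take a homogeneous subsequence of $Y_d$. Remove its last $d$ terms, call the rest $S$, and divide $S$ into runs by Lemma \ref{runs}. Let $R$ be a run with more than $d$ terms. Suppose that $k\le d-1$ and that $R,R',\dots,R^{(k-1)}$ are monotone. Then $D_1(R^{(k)},a)$ is never zero, and by (\ref{derive}) its sign agrees with that of $D_{k+1}(R,a)$ up to a fixed factor. The latter sign is constant, so $R^{(k)}$ is monotone as well.

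Thus $R^{(d-1)}$ is a monotone sequence of $|R|-d+1$ integers, derived from a monotone sequence of words in $W$. List these words in increasing order. If the integers then increase, the last word has a one in all these positions. If they decrease, the first word has a zero in all of them. Let $I_R$ be the difference between the largest and the smallest of the integers. By the definition of $W$,
$$|R|\le I_R/2+O(b+d).$$

For each of the $I_R$ values of $\theta$ between these two integers, (\ref{derive}) shows that $E_\theta(S,a)$ changes sign within the run $R$. On the other hand, Lemma \ref{dual} with $\omega=(0,\dots,0,1,\theta)$ shows that $E_\theta(S,a)$ changes sign at most $d$ times in all. Hence $\sum_RI_R\le dm$, and every homogeneous subsequence of $Y_d$ has at most $dm/2+O_d(b)$ terms. The theorem follows on taking $b=\Theta(\sqrt{n\log n})$ and a suitable $m=2n/d-O_d(b)$.
\end{proof}

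\section{Concluding remarks}

The table lists the bounds on the ratio $x/n$, as $n\to\infty$, where $\ot_d(n)=\twr_d(x)$.

\begin{center}
\renewcommand*\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
dimension & earlier bounds & this paper\\\hline
$d=2$ & between $2$ and $4$ \cite{es} & $2$\\
$d=3$ & between $1/2$ and $4$ \cite{em,suk} & $1$\\
$d\ge4$ & between $e^{-O(d^2)}$ and $4$ \cite{bmp,emrs,suk} & between $2/d$ and $1$\\
\hline
\end{tabular}
\end{center}

We have not determined the constant for $d\ge4$. Balko \cite{balko} constructed monotone colorings of the $(d+1)$-tuples of $\twr_d((1-o(1))n)$ elements with no homogeneous set of size $n$. Such colorings are chirotopes of oriented matroids, so a proof that the constant is less than $1$ would have to use realizability. We suspect that the constant is of order $1/d$.

\begin{thebibliography}{99}

\bibitem{balko} M. Balko, Ramsey numbers and monotone colorings, \emph{J. Combin. Theory Ser. A} \textbf{163} (2019), 34--58.

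\bibitem{bmp} I. B\'ar\'any, J. Matou\v{s}ek, and A. P\'or, Curves in $\mathbb{R}^d$ intersecting every hyperplane at most $d+1$ times, \emph{J. Eur. Math. Soc.} \textbf{18} (2016), 2469--2482.

\bibitem{bv} B. Bukh and A. Vasileuski, New bounds for the same-type lemma, \emph{Electron. J. Combin.} \textbf{31} (2024).

\bibitem{cfpss} D. Conlon, J. Fox, J. Pach, B. Sudakov, and A. Suk, Ramsey-type results for semi-algebraic relations, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 5043--5065.

\bibitem{em} M. Eli\'a\v{s} and J. Matou\v{s}ek, Higher-order Erd\H os--Szekeres theorems, \emph{Adv. Math.} \textbf{244} (2013), 1--15.

\bibitem{emrs} M. Eli\'a\v{s}, J. Matou\v{s}ek, E. Rold\'an-Pensado, and Z. Safernov\'a, Lower bounds on geometric Ramsey functions, \emph{SIAM J. Discrete Math.} \textbf{28} (2014), 1960--1970.

\bibitem{es} P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, \emph{Compos. Math.} \textbf{2} (1935), 463--470.

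\bibitem{mat} J. Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} \textbf{8} (1992), 315--334.

\bibitem{ms} G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H os--Szekeres theorem, \emph{Adv. Math.} \textbf{262} (2014), 1107--1129.

\bibitem{shao} Y. A. Shao, The Erd\H os--Szekeres problem in higher dimensions, arXiv:2612.36101 (2026).

\bibitem{suk} A. Suk, A note on order-type homogeneous point sets, \emph{Mathematika} \textbf{60} (2014), 37--42.

\bibitem{suk2} A. Suk, On the Erd\H os--Szekeres convex polygon problem, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 1047--1053.

\end{thebibliography}
\end{document}
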